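\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\conv{^{\smallsmile}}
\newcommand\ident{1\textnormal{\rq}}
\newcommand\A{\mathfrak A}
\newcommand\E{\mathcal E}
\newcommand\K{\mathcal K}
\newcommand\GG{\mathcal G}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Measurable relation algebras with prescribed groups]{Representability of measurable relation algebras with prescribed groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each subidentity atom of a measurable relation algebra carries a group. We prove that all measurable relation algebras with groups from a given class of finite solvable groups are completely representable if and only if no group in the class has a quotient with $\Z_p^3$ in its center, for any prime $p$. The same condition governs the representability of atomic algebras with abelian or nilpotent groups of any cardinality, and a sufficient condition is obtained for arbitrary groups. An example shows that for finite groups in general there is no criterion of this kind.
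\end{abstract}

\maketitle

\section{Introduction}

A relation algebra is a Boolean algebra with operations $;$ and ${}\conv$ and a constant $\ident$ that obey Tarski's equations for the composition, converse, and identity of binary relations. It is \emph{representable} if it is isomorphic to an algebra of binary relations, and \emph{completely representable} if the isomorphism can be chosen to turn all existing sums into unions. One line of work, going back to J\'onsson and Tarski \cite{jt} and Maddux \cite{ma}, obtains representations from the hypothesis that $\ident$ is a sum of small pieces.

Givant and Andr\'eka \cite{ga02} call a relation algebra \emph{measurable} if $\ident$ is a sum of atoms $x$ for which $x;1;x$ is a sum of functional elements, that is, of elements $f$ with $f\conv;f\le\ident$. The atoms below $x;1;x$ then form a group $G_x$. The standard examples are the \emph{group relation algebras} of \cite{giv}, assembled from Cayley representations. Let us call a class $\K$ of groups \emph{good} if every atomic measurable relation algebra whose groups are isomorphic to members of $\K$ is representable. Which classes are good?

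Andr\'eka and Givant \cite{ag19} proved complete representability when the groups are finite and cyclic. In \cite{ga02,ag19} they announced the same conclusion for products of two finite cyclic groups, and for groups whose chains of normal subgroups have at most three terms. On the negative side, $\{\Z_2^3\}$ is not good \cite{ag18}, nor is $\{F^3\}$ for any nontrivial abelian group $F$ \cite{agn}. In the neighboring theory of finite coherent configurations, Hirasaka, Kim, and Ponomarenko \cite{hkp} proved a related positive theorem, on schurity and separability, for groups with distributive lattices of normal subgroups.

The answer given here depends on the following notion. A \emph{cube} of a group $G$ is a quotient $A/B$ of normal subgroups that is $G$-isomorphic to $V\times V\times V$ for an abelian chief factor $V$ of $G$. The cube is \emph{central} if $G$ acts trivially on it. So $G$ has a central cube exactly when some quotient of $G$ has $\Z_p^3$ in its center, for some prime $p$.

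We prove that the class of all groups without cubes, finite or infinite, is good (Representation Theorem~\ref{T:rep}). It contains the groups of all the positive results just mentioned. For finite groups the theorem also permits every cube $V^3$ of exponent $p$ such that $G/C_G(V)$ has a nontrivial normal subgroup of order prime to $p$. Conversely, any group with a central cube is the group of every subidentity atom in some nonrepresentable algebra (Theorem~\ref{T:central}). Together these give our main result, Characterization Theorem~\ref{T:char}: \emph{a class of finite solvable groups, a class of nilpotent groups, or a class closed under subgroups is good if and only if none of its members has a central cube}. For finite groups the representations obtained are complete.

One would like this criterion to hold for all classes of finite groups. It does not, and no other condition on individual groups can take its place. Theorem~\ref{T:example} exhibits finite groups $\Gamma_1$ and $\Gamma_2$ such that $\{\Gamma_1\}$ and $\{\Gamma_2\}$ are good while $\{\Gamma_1,\Gamma_2\}$ is not. We do not determine all good classes of nonsolvable groups. Also, for infinite groups we obtain complete representability only under additional hypotheses.

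The proofs rest on the scaffold criterion of Givant and Andr\'eka \cite{ga18}. Extending a partial structure by one point at a time is a familiar method, used for instance in \cite{hkp}. The absence of cubes is a group-theoretic relative of Huhn's $2$-distributivity \cite{huhn}. The towers used for finite groups are modeled on Hall's Sylow systems and system normalizers \cite{hall}. Our first nonrepresentable algebra adapts the coset shifting of \cite{ag18,agn}, and the second uses the classical fact that the obstruction to lifting a cocycle to a Heisenberg group is a cup product.

Section~\ref{S:back} collects the facts that we quote. Section~\ref{S:constr} constructs algebras from systems of groupoids and deals with central cubes. Section~\ref{S:coc} contains the group theory, and Section~\ref{S:rep} applies it to prove the representation and characterization theorems. The groups $\Gamma_1$ and $\Gamma_2$ are the subject of Section~\ref{S:ex}.

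\section{Measurable relation algebras}\label{S:back}

We use the elementary arithmetic of relation algebras freely. This includes the complete distributivity of $;$ and the \emph{cycle laws}, by which the conditions
\[
(a;b)\cdot c\ne0,\qquad (a\conv;c)\cdot b\ne0,\qquad (c;b\conv)\cdot a\ne0
\]
are equivalent.

Let $\A$ be an atomic measurable relation algebra, and $I$ its set of subidentity atoms. The pairs $(x,y)$ with $x;1;y\ne0$ form an equivalence relation $\E$ on $I$. Let $M_{xy}$ be the set of atoms below $x;1;y$, so that $M_{xx}=G_x$. The following facts are from \cite[Sections 2--4]{ga18}; see also \cite[Sections 4 and 5]{ag19}.

\begin{lm}\label{L:facts}
Let $(x,y)$ and $(y,z)$ be in $\E$, and let $a\in M_{xy}$.
\begin{enumerate}
\item[(i)] The group $G_x$ acts transitively on $M_{xy}$ by relative multiplication on the left. The stabilizer of $a$ is a normal subgroup $H_{xy}$, independent of $a$, and $a;a\conv=\sum H_{xy}$. Dually, $G_y$ acts transitively on the right, with stabilizer $H_{yx}$.
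\item[(ii)] There is an isomorphism $\varphi_a\colon G_x/H_{xy}\to G_y/H_{yx}$ that takes the coset of $f$ to the coset of $g$ exactly when $f;a=a;g$.
\item[(iii)] If $b\in M_{yz}$, then $a;b\ne0$.
\end{enumerate}
\end{lm}

A \emph{scaffold on} a set $J\subseteq I$ is a choice of atoms $a_{xy}\in M_{xy}$, for the pairs of $\E$ that lie in $J$, such that
\[
a_{xx}=x,\qquad a_{yx}=a_{xy}\conv,\qquad a_{xz}\le a_{xy};a_{yz}.
\]
A scaffold on $I$ is simply called a \emph{scaffold}. It can be constructed on each $\E$-class separately.

\begin{theorem}[{\cite[Theorems 7.4, 7.6, 8.3]{ga18}}]\label{T:quoted}
A measurable relation algebra with finite groups is atomic. An atomic measurable relation algebra has a scaffold if and only if it is completely representable, and this holds if and only if its completion is isomorphic to a group relation algebra.
\end{theorem}

We also need Tarski's theorem \cite{ta} that the representable relation algebras form a variety.

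\section{Measurable relation algebras with central cubes}\label{S:constr}

\begin{df}\label{D:system}
A \emph{groupoid system} on a finite set $I$ consists of a connected groupoid $\GG_S$ with object set $S$ for each nonempty $S\subseteq I$, and a compatible family of functors $\GG_S\to\GG_T$ for $S\subseteq T$ that fix the objects and are surjective on each set $\GG_S(x,y)$ of arrows. Write $G_x$ for the group $\GG_{\{x\}}$, write $H_{x,S}$ for the kernel of $G_x\to\GG_S(x,x)$, and put $H_{xy}=H_{x,\{x,y\}}$. We require that
\begin{equation}\label{E:kernel}
H_{x,S}=\prod_{y\in S}H_{xy}\qquad(x\in S).
\end{equation}
\end{df}

Arrows are composed from left to right. Put $M_{xy}=\GG_{\{x,y\}}(x,y)$. For $a\in M_{xy}$ and $b\in M_{yz}$, let $a\conv=a^{-1}$ and
\[
a;b=\{c\in M_{xz}: c=ab\text{ in }\GG_{\{x,y,z\}}\}.
\]
If the end of $a$ is not the beginning of $b$, let $a;b$ be empty. Extend these operations to subsets of the disjoint union of the sets $M_{xy}$, and let $\ident$ be the set of identity arrows.

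\begin{lm}[Construction Lemma]\label{L:constr}
The resulting algebra is an atomic measurable relation algebra with groups $G_x$, $x\in I$.
\end{lm}

\begin{proof}
The identity, involution, and cycle laws for atoms follow from the groupoid laws. For associativity, let $a\in M_{xy}$, $b\in M_{yz}$, $c\in M_{zw}$, and $S=\{x,y,z,w\}$. The set $(a;b);c$ is nonempty and is included in
\[
O=\{d\in M_{xw}:d=abc\text{ in }\GG_S\},
\]
which is a single orbit of $H_{x,S}$. Now $H_{xy}$ fixes $a$, while $H_{xz}$ fixes each member of $a;b$, and $H_{xw}$ fixes each member of $M_{xw}$. So $(a;b);c$ is invariant under these three groups, and it equals $O$ by \eqref{E:kernel}. Taking converses shows that $a;(b;c)=O$ as well. Finally, $M_{xx}$ is the group $G_x$, and its members are functional.
\end{proof}

If each $G_x$ is replaced by a group that maps onto it, and the other groupoids are kept, the result is again a groupoid system. We call this \emph{enlarging} the groups.

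\begin{theorem}[Central Cube Theorem]\label{T:central}
If a group $G$ has a central cube, then there is a nonrepresentable atomic measurable relation algebra with six subidentity atoms whose groups are all isomorphic to $G$.
\end{theorem}

\begin{proof}
Let $\bar G$ be a quotient of $G$ with a central subgroup $Z\cong\Z_p^3$. Write $Z$ additively, with basis $e_1,e_2,d$, and put $e_0=0$. Let $I=\Z_3\times\{0,1\}$ and $v_{(i,s)}=e_i+sd$. For nonempty $S\subseteq I$, let $Z_S$ be the span of the differences $v_y-v_x$ with $x,y\in S$. Let $I_0=\{(0,0),(1,0),(2,0)\}$. Define $c_{xyz}$ to be $d$ or $-d$ if $x,y,z$ is an even or odd arrangement of $I_0$, and $0$ otherwise.

The arrows of $\GG_S$ are the triples $(x,g,y)$ with $x,y\in S$ and $g\in\bar G/Z_S$, and
\[
(x,g,y)(y,h,z)=(x,ghc_{xyz},z).
\]
Associativity amounts to $c_{xyz}+c_{xzw}\equiv c_{yzw}+c_{xyw}$ modulo $Z_S$. If $S$ does not include $I_0$, all terms vanish. If $S$ properly includes $I_0$, then $Z_S=Z$. If $S=I_0$, the congruence holds because $c_{xyz}=k_{xy}+k_{yz}-k_{xz}$, where $k$ is $d$ and $-d$ on the two orderings of one suitable pair and is $0$ elsewhere. With the quotient maps as functors we have a groupoid system. Enlarge its groups to $G$, and apply Lemma~\ref{L:constr}.

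Suppose the algebra is represented. Fix $o\in I$ and a point $u_o$ in the domain of the identity atom at $o$. For $x\ne o$, choose $u_x$ with $(u_o,u_x)$ in the atom $(o,1,x)$. Then for $x\ne y$ the pair $(u_x,u_y)$ lies in the sum of the finitely many atoms $(x,g,y)$ with $g\in Z$, and hence in one of them. We obtain elements $g_{xy}=-g_{yx}$ of $Z$ such that
\[
g_{xy}+g_{yz}+g_{zx}\equiv-c_{xyz}\pmod{Z_{\{x,y,z\}}}
\]
for distinct $x,y,z$. The determinant
\[
\Delta\{x,y,z\}=\det(v_y-v_x,\ v_z-v_x,\ g_{xy}+g_{yz}+g_{zx})
\]
does not depend on the order of $x,y,z$. It is nonzero for $I_0$ and zero for all other three-element sets.

Give weights to the three-element sets by
\[
m\{(0,s),(1,t),(2,r)\}=(-1)^{s+t+r},\qquad m\{(i,0),(i,1),(i+1,t)\}=(-1)^t,
\]
all other weights being $0$. Since $m(I_0)=1$, the sum $\sum m\Delta$ is nonzero. Collecting the terms that contain each $g_{xy}$ gives
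\[
\sum m\Delta=\sum_{\{x,y\}}\det(v_y-v_x,\ w_{xy},\ g_{xy}),\qquad
w_{xy}=\sum_{z\ne x,y}m\{x,y,z\}(v_z-v_x).
\]
If $x=(i,0)$ and $y=(i,1)$, then $w_{xy}=-d=-(v_y-v_x)$. Every other pair can be ordered as $x=(i,s)$, $y=(i+1,t)$. In that case the two points $z=(i+2,r)$ contribute $-(-1)^{s+t}d$ to $w_{xy}$, the point $(i,1-s)$ contributes $(-1)^{s+t}d$, and the remaining point contributes $0$. So every determinant in the sum vanishes, a contradiction.
\end{proof}

\section{Cocycles and towers}\label{S:coc}

Let $\langle N_x:x\in J\rangle$ be a system of normal subgroups of a group $G$, and put $N_S=\prod_{x\in S}N_x$ for $S\subseteq J$.

\begin{df}
A \emph{cocycle} is a system of elements $g_{xy}\in G$, for $x,y\in J$, such that $g_{xy}g_{yz}\equiv g_{xz}$ modulo $N_xN_yN_z$. It \emph{splits in} a subgroup $D$ if there are $h_x\in D$ with $g_{xy}\equiv h_x^{-1}h_y$ modulo $N_xN_y$ for all $x,y$. When $D=G$, we just say that it \emph{splits}.
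\end{df}

Splitting in $D$ is not affected if we replace $g_{xy}$ by $h_xg_{xy}h_y^{-1}$ with $h_x\in D$, or by a congruent element modulo $N_xN_y$. Call a chief factor $V$ of $G$ \emph{tripled} if it is abelian and $G$ has a cube that is $G$-isomorphic to $V^3$. A factor that is not tripled in $G$ is not tripled in any quotient of $G$.

\begin{lm}[Root Lemma]\label{L:root}
Let $J$ be finite, and let $V=A/B$ be a chief factor that is not tripled. Call a nonempty set $S\subseteq J$ a \emph{face} if $A\not\le BN_S$. To each $x$ for which $\{x\}$ is a face one can assign $\rho(x)\in J$ so that, whenever $\{x,y\}$ is a face, $\rho(x)=\rho(y)$ and $\{\rho(x),x,y\}$ is a face.
\end{lm}

\begin{proof}
We may assume $B=1$. Then $V$ is a minimal normal subgroup, and $S$ is a face exactly when $V\cap N_S=1$. If $V$ is nonabelian, this says that $N_S\le C_G(V)$. Any union of faces is then a face, and $\rho$ may be taken constant. Assume from now on that $V$ is abelian.

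For normal subgroups $Y\le X$, say that $X/Y$ \emph{involves} $V$ if some chief factor $X'/Y'$ with $Y\le Y'<X'\le X$ is $G$-isomorphic to $V$. If $U$ is normal and $Y\le U\le X$, then $X/Y$ involves $V$ if and only if $X/U$ or $U/Y$ does. Indeed, $X'/Y'$ is $G$-isomorphic either to $X'U/Y'U$ or to $(X'\cap U)/(Y'\cap U)$.

Write $w\preceq y$ if $N_wN_y/N_y$ does not involve $V$. This relation is reflexive. It is also transitive: if $w\preceq y\preceq x$, then neither $N_wN_yN_x/N_yN_x$ nor $N_yN_x/N_x$ involves $V$, so $N_wN_x/N_x$ does not. It has two further properties.

(1) \emph{If $S$ is a face, $y\in S$, and $w\preceq y$, then $S\cup\{w\}$ is a face.} Otherwise $N_wN_S/N_S$ includes $VN_S/N_S\cong V$. But it is a quotient of $N_wN_y/N_y$, which does not involve $V$.

(2) \emph{If $\{x,y\}$ is a face, then $x\preceq y$ or $y\preceq x$.} For, with $K=N_x\cap N_y$, we have
\[
VN_xN_y/K\cong V\times N_x/K\times N_y/K.
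\]
If both relations failed, all three factors would involve $V$, and $V$ would be tripled.

Let $\{x\}$ be a face. By (1), the set $J_x=\{w:w\preceq x\}$ is a face. By (2), any two of its members are comparable. So $J_x$ has $\preceq$-least members; let $\rho(x)$ be the first of them in a fixed enumeration of $J$. If $\{x,y\}$ is a face, we may assume $y\preceq x$, by (2). Then $J_y$ is a nonempty initial segment of $J_x$. Hence $\rho(y)=\rho(x)$, and $\{\rho(x),x,y\}$ is included in the face $J_x$.
\end{proof}

\begin{lm}\label{L:step}
Let $J$ be finite. Let $T$ be a normal subgroup such that $T\le N_S$ or $T\cap N_S=1$ for every nonempty $S\subseteq J$. Suppose some chief factor $A/B$ with $A\le T$ is not tripled. Then a cocycle with values in a subgroup $T_0$ of $T$ splits in $T_0$.
\end{lm}

\begin{proof}
The faces for $A/B$ are the sets $S$ with $T\cap N_S=1$. Put $h_x=g_{\rho(x)x}$ if $\{x\}$ is a face, and $h_x=1$ otherwise. If $\{x,y\}$ is a face, then $h_xg_{xy}$ and $h_y$ are elements of $T$ that are congruent modulo $N_{\rho(x)}N_xN_y$, and this subgroup meets $T$ trivially. So they are equal. If $\{x,y\}$ is not a face, then $T\le N_xN_y$ and the required congruence is trivial.
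\end{proof}

\begin{theorem}[Splitting Theorem]\label{T:split}
Let $G$ be a group without cubes. If $J$ is finite, or if all proper quotients of $G$ are finite, then every cocycle splits.
\end{theorem}

\begin{proof}
Let $J$ be finite, and suppose a cocycle does not split. If it splits modulo the union of a chain of normal subgroups, then it splits modulo a member of the chain, because there are only finitely many congruences. By Zorn's lemma we may therefore pass to a quotient and assume that the cocycle splits modulo every nontrivial normal subgroup, but not in $G$ itself. In particular $G\ne1$.

Let $T$ be minimal among the nontrivial intersections of members of the finite set $\{G\}\cup\{N_S:S\subseteq J\}$. Then $T\le N_S$ or $T\cap N_S=1$ for each $S$. Take $t\ne1$ in $T$, let $A$ be its normal closure, and let $B\le A$ be maximal among the normal subgroups of $G$ in $A$ that omit $t$. Then $A/B$ is a chief factor, and it is not tripled. Since the cocycle splits modulo $T$, we may assume that its values lie in $T$. It then splits by Lemma~\ref{L:step}, a contradiction.

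Now let $J$ be arbitrary, and let all proper quotients of $G$ be finite. If some $N_o$ is trivial, take $h_x=g_{ox}$. Otherwise $\prod_xG/N_x$ is compact. The splitting congruences define closed subsets, and any finitely many have a common solution by the first part.
\end{proof}

In a finite group, many cubes can be bypassed by keeping the cocycle inside a suitable subgroup. An \emph{operator} $R$ assigns to each finite group $G$ a subgroup $R(G)$, in such a way that every surjective homomorphism $G\to G'$ maps $R(G)$ onto $R(G')$. Thus $R(G)$ is normal in $G$. The identity operator $\mathrm{id}$ assigns $G$ to itself.

\begin{df}
A \emph{scheme} is a sequence $(R_1,\pi_1),\dots,(R_k,\pi_k)$, where the $\pi_i$ are sets of primes and the $R_i$ are operators with $R_1(G)\le\dots\le R_k(G)$ for all $G$. A \emph{tower} in $G$ is a sequence of subgroups $Q_1,\dots,Q_k$ obtained as follows. Put $L_0=G$, let $Q_i$ be a Hall $\pi_i$-subgroup of
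\[
X_i=L_{i-1}\cap R_i(G),
\]
and let $L_i$ be the normalizer of $Q_i$ in $L_{i-1}$. The \emph{normalizer} of the tower is $L_k$.

The scheme \emph{suits} $G$ if, at every step of this process in $G$ or in a quotient of $G$, either $\pi_i$ consists of one prime, or $X_i$ has a nilpotent normal subgroup whose quotient is a $\pi_i$-group. It \emph{eliminates} an abelian chief factor of exponent $p$ if the groups $Q_i$ with $p\notin\pi_i$ have no common fixed element other than the identity in that factor.
\end{df}

If the scheme suits $G$, then each subgroup of $X_i$ has Hall $\pi_i$-subgroups and any two of them are conjugate in it, by the theorems of Sylow and Schur--Zassenhaus. By (i) below, elimination does not depend on the tower.

\begin{lm}[Tower Lemma]\label{L:tower}
Suppose a scheme suits $G$.
\begin{enumerate}
\item[(i)] Towers exist, and any two are conjugate in $G$.
\end{enumerate}
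Moreover, let $D$ be the normalizer of a tower.
\begin{enumerate}
\item[(ii)] A surjective homomorphism $\phi\colon G\to G'$ maps the tower to a tower, and maps $D$ onto its normalizer.
\item[(iii)] $D\cap MN=(D\cap M)(D\cap N)$ for all normal subgroups $M,N$.
\item[(iv)] If $A/B$ is eliminated, then $D\cap A\le B$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Two towers that agree before step $i$ can be made to agree at step $i$ by conjugating with an element of $X_i$, and this does not disturb the earlier terms.

(ii) Use primes for the corresponding subgroups of $G'$. We show by induction on $i$ that $\phi(Q_1),\dots,\phi(Q_i)$ begins a tower and that
\[
\phi(L_i\cap R(G))=L_i'\cap R(G')\qquad\text{for }R=R_{i+1},\dots,R_k,\mathrm{id}.
\]
This is clear for $i=0$. Assume it for $i-1$. Then $\phi(X_i)=X_i'$, so $\phi(Q_i)$ is a Hall $\pi_i$-subgroup of $X_i'$. An element of $L_i'\cap R(G')$ has the form $\phi(y)$ with $y\in L_{i-1}\cap R(G)$. Both $Q_i$ and $y^{-1}Q_iy$ are Hall $\pi_i$-subgroups of $Q_i(X_i\cap\ker\phi)$. So $y^{-1}Q_iy=n^{-1}Q_in$ for some $n\in X_i\cap\ker\phi$. The element $yn^{-1}$ lies in $L_i\cap R(G)$ and has image $\phi(y)$. The other inclusion is clear.

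(iii) Let $mn\in D$ with $m\in M$ and $n\in N$. Suppose first that $M\cap N=1$. We show by induction that $m\in L_i$. If $m\in L_{i-1}$, then $m$ normalizes $X_i$. It normalizes $Q_iM$ because it lies in $M$, and $Q_iN$ because it lies in $DN$. The group $Q_iM\cap Q_iN\cap X_i$ embeds in $Q_iM/M\times Q_iN/N$. It is therefore a $\pi_i$-subgroup of $X_i$ that includes $Q_i$, and so equals $Q_i$. Hence $m\in L_i$.

In general, apply this case to $G/(M\cap N)$. By (ii), $m=dk$ with $d\in D$ and $k\in M\cap N$. Then $d\in D\cap M$ and $kn\in D\cap N$, as required.

(iv) By (ii) we may assume $B=1$, so that $A$ is a normal $p$-subgroup. If $v\in D\cap A$ and $p\notin\pi_i$, then $[v,Q_i]\le A\cap Q_i=1$. Hence $v=1$.
\end{proof}

\begin{lm}\label{L:finsplit}
Suppose a scheme suits $G$ and eliminates all its tripled chief factors. Let $D$ be the normalizer of a tower, and let $J$ be finite. Then every cocycle with values in $D$ splits in $D$.
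\end{lm}

\begin{proof}
We move the values of the cocycle down a chief series. Suppose they lie in $D\cap A$, and let $A/B$ be the next factor. If it is tripled, they lie in $D\cap B$ by Lemma~\ref{L:tower}(iv). Otherwise apply Lemma~\ref{L:step} in $G/B$, with $T=A/B$ and with $T_0$ the image of $D\cap A$. This gives $h_x\in D$ such that
\[
h_xg_{xy}h_y^{-1}\in D\cap BN_xN_y=(D\cap B)(D\cap N_xN_y),
\]
by Lemma~\ref{L:tower}(iii). So we may replace the cocycle by one with values in $D\cap B$. At the end of the series all values are $1$.
\end{proof}

Write $O_{p'}(\Gamma)$ for the largest normal subgroup of order prime to $p$ in a finite group $\Gamma$.

\begin{lm}[Scheme Lemma]\label{L:scheme}
Given finitely many finite groups, there is a scheme that suits each of them and eliminates, in each given group $G$, every abelian chief factor $V$ such that $O_{p'}(G/C_G(V))\ne1$, where $p$ is the exponent of $V$.
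\end{lm}

\begin{proof}
For finite simple groups $\Omega_0,\dots,\Omega_{n-1}$, possibly abelian, define operators $P_j$ as follows. Let $P_0=\mathrm{id}$, and let $P_{j+1}(G)$ be the least normal subgroup of $P_j(G)$ whose quotient is a direct power of $\Omega_j$, the trivial power included. Choose the $\Omega_j$ so that $P_n(G)=1$ for all the given groups. This is possible because we can always take for $\Omega_j$ a simple quotient of some $P_j(G)$ that is still nontrivial.

Let $\ell_1,\dots,\ell_r$ be the primes dividing the orders of the given groups, and $\sigma_j$ the set of primes dividing $|\Omega_j|$. The scheme consists of the blocks
\[
(P_j,\sigma_j),\ (P_j,\{\ell_1\}),\ \dots,\ (P_j,\{\ell_r\})
\]
for $j=n-1,\dots,0$, in this order.

Let $G$ be a given group or a quotient of one, and let $L$ be the normalizer reached at the end of block $j$. For each $\ell_s$, the group $L\cap P_j(G)$ lies in a group with a normal Sylow $\ell_s$-subgroup. So it is nilpotent. At the start of the next block, it is a normal subgroup of $L\cap P_{j-1}(G)$ whose quotient is a $\sigma_{j-1}$-group. For the first block, $P_{n-1}(G)$ is itself a $\sigma_{n-1}$-group. Thus the scheme suits the given groups.

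Now let $M$ be a minimal normal subgroup of $\Gamma=G/C_G(V)$ of order prime to $p$. Take the largest $j$ with $M\le P_j(\Gamma)$. Then $M\cap P_{j+1}(\Gamma)=1$. So $M$ centralizes $P_{j+1}(\Gamma)$ and is isomorphic to a nontrivial normal subgroup of a power of $\Omega_j$. In particular, the prime divisors of $|M|$ are those in $\sigma_j$, and $p\notin\sigma_j$.

Map a tower of $G$ to $\Gamma$, and let $i$ be the first step of block $j$. The earlier terms of the image lie in $P_{j+1}(\Gamma)$, so $M$ normalizes them. Hence $M$ is a normal $\sigma_j$-subgroup of the group $X_i$ formed in $\Gamma$, and it lies in the image of $Q_i$. The fixed elements of $M$ in $V$ form a proper $G$-invariant subgroup, which must be trivial. So $V$ is eliminated.
\end{proof}

\section{The representation theorem}\label{S:rep}

Let $\A$ be an atomic measurable relation algebra. The next lemma turns the problem of extending a scaffold into the problem of splitting a cocycle.

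\begin{lm}[Extension Lemma]\label{L:ext}
Let $\langle a_{xy}\rangle$ be a scaffold on a subset $J$ of an $\E$-class, and let $z\notin J$ belong to that class. For $x\in J$, choose $b_x\in M_{zx}$ and put $N_x=H_{zx}$. Let $C_{xy}$ be the set of elements of $G_z$ below $b_x;a_{xy};b_y\conv$.
\begin{enumerate}
\item[(i)] $C_{xy}$ is a coset of $N_xN_y$.
\item[(ii)] Any choice of elements $g_{xy}\in C_{xy}$ is a cocycle.
\item[(iii)] If elements $h_x$ split this cocycle, then the atoms $a_{zx}=h_x;b_x$, their converses, and $a_{zz}=z$ extend the scaffold to $J\cup\{z\}$.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma~\ref{L:facts}, the set $C_{xy}$ is nonempty and $N_xC_{xy}N_y=C_{xy}$. If $g\in C_{xy}$, then $a_{xy}\le b_x\conv;g;b_y$ by the cycle laws. Therefore
\[
b_x;a_{xy};b_y\conv\le b_x;b_x\conv;g;b_y;b_y\conv=\textstyle\sum N_xgN_y,
\]
which proves (i). Similarly,
\[
a_{xw}\le a_{xy};a_{yw}\le b_x\conv;g_{xy};b_y;b_y\conv;g_{yw};b_w,
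\]
so $C_{xw}\subseteq N_xg_{xy}N_yg_{yw}N_w$. This proves (ii).

In (iii) we have $h_x^{-1}h_y\in C_{xy}$. Hence $z\le a_{zx};a_{xy};a_{zy}\conv$, and so $a_{zy}\le a_{zx};a_{xy}$. The other scaffold conditions in which $z$ occurs once follow by the cycle laws. Those in which it occurs more than once are trivial.
\end{proof}

\begin{theorem}[Scaffold Theorem]\label{T:scaffold}
Suppose the groups of $\A$ are finite. Suppose also that for every finite $J\subseteq I$ there is a scheme that suits each $G_x$ with $x\in J$ and eliminates its tripled chief factors. Then $\A$ has a scaffold.
\end{theorem}

\begin{proof}
The sets $M_{xy}$ are finite. By compactness, it is enough to find a scaffold on each finite subset $J$ of an $\E$-class. Fix a scheme for $J$, and a tower $\langle Q^x_i\rangle$ in $G_x$ for each $x\in J$. Call an atom $a\in M_{xy}$ \emph{adapted} if $Q_i^x;a=a;Q_i^y$, as sets of atoms, for every $i$. Subidentity atoms are adapted, and so are converses of adapted atoms.

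Every $M_{xy}$ contains an adapted atom. Indeed, let $a\in M_{xy}$. By Lemma~\ref{L:tower}(i),(ii), the map $\varphi_a$ takes the image of the tower of $G_x$ to a conjugate of the image of the tower of $G_y$. So there is $g\in G_y$ with $Q_i^x;a=a;gQ_i^yg^{-1}$ for every $i$, and $a;g$ is adapted.

Suppose a scaffold of adapted atoms has been built on a subset of $J$, and let $z$ be a further element of $J$. Choose the atoms $b_x$ of Lemma~\ref{L:ext} to be adapted. Then $\sum Q_i^z$ commutes with $b_x;a_{xy};b_y\conv$, so that
\[
Q_i^zC_{xy}=C_{xy}Q_i^z.
\]
Thus $C_{xy}$, as an element of $G_z/N_xN_y$, normalizes the image of the tower of $G_z$. By Lemma~\ref{L:tower}(ii), it contains an element $g_{xy}$ of the normalizer $D$ of that tower. By Lemma~\ref{L:finsplit}, this cocycle is split by elements $h_x\in D$. The atoms $h_x;b_x$ are adapted and extend the scaffold to $z$. Induction completes the proof.
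\end{proof}

\begin{theorem}[Representation Theorem]\label{T:rep}
Let $\A$ be a measurable relation algebra.
\begin{enumerate}
\item[(i)] If $\A$ is atomic and no $G_x$ has a cube, then $\A$ is representable. It is completely representable if, in addition, every $\E$-class is countable or all proper quotients of every $G_x$ are finite.
\item[(ii)] Suppose every $G_x$ is finite, and $O_{p'}(G_x/C_{G_x}(V))\ne1$ for every cube $V^3$ of exponent $p$ in $G_x$. Then $\A$ is completely representable.
\end{enumerate}
In each case of complete representability, the completion of $\A$ is isomorphic to a group relation algebra.
\end{theorem}

\begin{proof}
Part (ii) and the last sentence follow from Lemma~\ref{L:scheme} and Theorems~\ref{T:scaffold} and~\ref{T:quoted}.

In (i), Theorem~\ref{T:split} and Lemma~\ref{L:ext} show that a scaffold on a finite subset of an $\E$-class extends to any further member of the class. So every countable class has a scaffold. If all proper quotients of the groups are finite, the subset need not be finite, and transfinite recursion gives a scaffold on every class. This proves the second assertion of (i).

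For the first, note that atomicity and measurability are first-order properties. So is, for each $n$, the extension property just established for subsets with $n$ elements. A countable elementary subalgebra of $\A$ has all these properties. It therefore has a scaffold and is representable. Since $\A$ satisfies the same equations, it is representable by Tarski's theorem.
\end{proof}

\begin{theorem}[Characterization Theorem]\label{T:char}
Let $\K$ be a class of finite solvable groups, a class of nilpotent groups, or a class of groups closed under subgroups. The following are equivalent.
\begin{enumerate}
\item[(i)] $\K$ is good.
\item[(ii)] Every atomic measurable relation algebra with six subidentity atoms, whose groups are all isomorphic to one member of $\K$, is representable.
\item[(iii)] No member of $\K$ has a central cube.
\end{enumerate}
If the members of $\K$ are finite, these conditions are also equivalent to the complete representability of all measurable relation algebras with groups in $\K$.
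\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{T:central}. Assume (iii).

If $V^3$ is a cube of exponent $p$ in a finite solvable member $G$, then $G/C_G(V)$ is a nontrivial solvable group acting faithfully and irreducibly on $V$. It has no nontrivial normal $p$-subgroup, so its minimal normal subgroups have order prime to $p$. Theorem~\ref{T:rep}(ii) applies.

In the other two cases no member has a cube, and Theorem~\ref{T:rep}(i) applies. For nilpotent groups, this is because all chief factors are central. If $\K$ is closed under subgroups, observe that a cube $V^3$ includes $C^3$ for a nontrivial cyclic group $C$. Some subgroup of the given group would then map onto $\Z_p^3$, contrary to (iii).

The same applications give complete representability when the groups are finite.
\end{proof}

We note some special cases. A class of abelian groups is good exactly when no member has a section $\Z_p^3$. For finite abelian groups, this means that each member is a product of two cyclic groups. The announced theorem on such products is therefore best possible among finite abelian groups, and it extends to groups such as $\Z^2$, $\mathbb Q^2$, and $(\mathbb Q/\Z)^2$.

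By Theorem~\ref{T:rep}(i), an atomic measurable relation algebra with cyclic groups is completely representable even if some of the groups are infinite. The same part covers groups with distributive lattices of normal subgroups, and groups with a chief series of at most three factors, other than the groups $\Z_p^3$. Part (ii) covers, for example, $\Z_3^n\rtimes\Z_2$ with $\Z_2$ acting by inversion, for every $n$.

\section{An example with nonsolvable groups}\label{S:ex}

The goal of this section is the following theorem.

\begin{theorem}\label{T:example}
There are finite groups $\Gamma_1,\Gamma_2$ with these properties.
\begin{enumerate}
\item[(i)] None of $\Gamma_1$, $\Gamma_2$, $\Gamma_1\times\Gamma_2$ has a central cube.
\item[(ii)] The classes $\{\Gamma_1\}$ and $\{\Gamma_2\}$ are good.
\item[(iii)] The classes $\{\Gamma_1,\Gamma_2\}$ and $\{\Gamma_1\times\Gamma_2\}$ are not good.
\end{enumerate}
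\end{theorem}

Let $F$ be the field with three elements, and let $\Sigma=\mathrm{Sym}(6)$ act on $F^6$ and on $F[t_1,\dots,t_6]$. Write $[ij]=t_i-t_j$. Let $\mathsf S_2$ and $\mathsf S_3$ be spanned by the products $[ij][kl]$ and $[ij][kl][mn]$ respectively, with distinct indices. These are the Specht modules for the partitions $(4,2)$ and $(3,3)$; see \cite{james}. Define $\Sigma$-modules
\[
E_0=E_1=F^6/F(1,\dots,1),\quad E_2=\mathsf S_3\otimes\sgn,\quad V_1=\mathsf S_2^*,\quad V_2=\mathsf S_2\otimes\sgn.
\]
The derivative $\partial_v=\sum v_i\,\partial/\partial t_i$ of a polynomial in the $[ij]$ depends only on the class of $v$ in $E_0$. So there are equivariant bilinear maps $\beta_k\colon E_0\times E_k\to V_k$ given by
\[
\beta_1(v,w)(q)=\partial_v\partial_wq,\qquad\beta_2(v,f)=\partial_vf.
\]

Each $E_k$ has a nonzero invariant linear form $\eps_k$. For $k=0,1$, take the sum of the coordinates. For $k=2$, let $f_0=[12][34][56]$ and $\eps_2(f)=-\langle f,f_0\rangle$, the monomials being orthonormal. To check invariance, it suffices to show that $\eps_2(\sigma f_0)=\sgn\sigma$ for each permutation $\sigma$ of the variables. The stabilizer of the partition $12|34|56$ acts on $f_0$ by the sign. Its double cosets are represented by $1$, $(23)$, and $(123456)$, for which $\langle\sigma f_0,f_0\rangle$ is $8$, $4$, and $-2$. This gives the claim. Put $U_k=\ker\eps_k$.

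\begin{lm}\label{L:nosol}
There are no $v\in E_0$, $w\in E_1$, $f\in E_2$ with $\eps_0(v)=\eps_1(w)=\eps_2(f)=1$, $\beta_1(v,w)=0$, and $\beta_2(v,f)=0$.
\end{lm}

\begin{proof}
Suppose there are. Add a constant to $v$ so that $0$ is a most frequent coordinate. Up to a permutation, $v$ is then one of
\[
(1,0,0,0,0,0),\qquad(2,2,0,0,0,0),\qquad(2,1,1,0,0,0).
\]
The equation $\beta_1(v,w)=0$ says that, for distinct $i,j,k,l$,
\[
(v_i-v_j)(w_k-w_l)+(v_k-v_l)(w_i-w_j)=0.
\]
In the last two cases, this shows that $w$ is constant on the zeros of $v$, and we may take it to be $0$ there. Taking $j=5$ and $l=6$, we get $w_i/v_i=-w_k/v_k$ for distinct $i,k$ in the support of $v$. In the second case this gives $w_1+w_2=0$, and in the third $w=0$. Both contradict $\eps_1(w)=1$.

In the first case $\partial f/\partial t_1=0$, so the multilinear polynomial $f$ does not contain $t_1$. But complementary monomials have opposite coefficients in each member of $\mathsf S_3$, since this is true of the generators. Hence $f=0$, contradicting $\eps_2(f)=1$.
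\end{proof}

Let $K_1$ be the normalizer of a Sylow $5$-subgroup of $\Sigma$, and $K_2$ a Sylow $2$-subgroup. Their orders are $20$ and $16$.

\begin{lm}\label{L:fixed}
For $k=1,2$, the group $K_k$ fixes no nonzero vector in any composition factor of $U_0$, $U_k$, or $V_k$.
\end{lm}

\begin{proof}
Let $n_r$ be the number of $r$-element sets fixed by a permutation. The ordinary characters for $(4,2)$ and $(3,3)$ are $n_2-n_1$ and $n_3-n_2$. So the Brauer characters of $U_0=U_1$, $U_2$, $V_1$, $V_2$ are $n_1-2$, $(n_3-n_2)\sgn-1$, $n_2-n_1$, $(n_2-n_1)\sgn$. Their values are as follows.
\[
\begin{array}{l|rrrrrrr}
\text{cycle type}&1&2&2^2&2^3&4&4\cdot2&5\\ \hline
\text{number in }K_1&1&0&5&0&10&0&4\\
\text{number in }K_2&1&3&5&3&2&2&0\\ \hline
U_0=U_1&4&2&0&-2&0&-2&-1\\
U_2&4&-2&0&2&0&-2&-1\\
V_1&9&3&1&3&-1&1&-1\\
V_2&9&-3&1&-3&1&1&-1
\end{array}
\]
The characters of $U_0$, $U_k$, and $V_k$ sum to zero over $K_k$. Since $|K_k|$ is prime to $3$, the lemma follows.
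\end{proof}

For $F$-spaces $W',W''$ and $k=1,2$, make the set
\[
(W'\otimes E_0)\times(W''\otimes E_k)\times(W'\otimes W''\otimes V_k)
\]
into a group by
\[
(a,b,c)(\tilde a,\tilde b,\tilde c)=(a+\tilde a,\ b+\tilde b,\ c+\tilde c+\beta_k(a,\tilde b)),
\]
where $\beta_k(w'\otimes e,w''\otimes\tilde e)=w'\otimes w''\otimes\beta_k(e,\tilde e)$. Let $\Pi_k(W',W'')$ be its semidirect product with $\Sigma$. The forms $\eps_0$ and $\eps_k$ induce a surjective homomorphism
\[
\eps\colon\Pi_k(W',W'')\to W'\times W''.
\]
Define $\Gamma_k$ to be the kernel of $\eps$ when $W'=W''=F^2$.

\begin{proof}[Proof of Theorem~\ref{T:example}]
The group $\Gamma_k$ has a normal series with factors $\Z_2$, $\mathrm{Alt}(6)$, $U_0^2\times U_k^2$, and $V_k^4$. By Lemma~\ref{L:fixed}, the first factor is the only central one in a chief series that refines it. So a chief series of $\Gamma_1\times\Gamma_2$ has two central factors, and (i) follows from the Jordan--H\"older theorem.

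Every tripled chief factor of $\Gamma_k$ is a composition factor of $U_0$, $U_k$, or $V_k$. Use the scheme $(\mathrm{id},\{5\}),(\mathrm{id},\{2\})$ for $\Gamma_1$, and the scheme $(\mathrm{id},\{2\})$ for $\Gamma_2$. By Lemma~\ref{L:tower}(ii), the image in $\Sigma$ of a tower of $\Gamma_k$ generates a conjugate of $K_k$. The tripled factors are therefore eliminated, by Lemma~\ref{L:fixed}. Theorems~\ref{T:scaffold} and~\ref{T:quoted} give (ii).

For (iii) we construct a groupoid system. Let $\Lambda=\{0,1\}^2\subseteq F^2$, with a fixed linear order. No three of these four points are collinear. For nonempty $S\subseteq\Lambda$, let $W_S$ be the quotient of $F^2$ by the span of the differences of members of $S$. Its dimension is $2$, $1$, or $0$ according as $|S|=1$, $|S|=2$, or $|S|\ge3$. We write $W_{ij}$ for $W_{\{i,j\}}$.

Let $Y=\bigoplus_{i<j}W_{ij}$, a space of dimension $6$. Extend its members to all pairs by $\omega_{ji}=-\omega_{ij}$ and $\omega_{ii}=0$. They then satisfy $\omega_{ij}+\omega_{jl}=\omega_{il}$ in $W_{\{i,j,l\}}$. Let $Y_0$ consist of the systems $\langle h_j-h_i\rangle$ with $h\colon\Lambda\to F^2$. Such a system is zero exactly when $h$ has the form $h_i=\lambda i+u$, with $\lambda\in F$ and $u\in F^2$. Indeed, after subtracting a map of this form, $h$ vanishes at two points $i,j$. At any other point $l$, its value is parallel to both $l-i$ and $l-j$, and so is zero. Thus $\dim Y_0=8-3=5$. Fix $\omega$ with $Y=Y_0\oplus F\omega$.

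Let $I=\Lambda\times\Lambda\times\{1,2\}$. Denote the first two coordinates of $x$ by $x',x''$, and call the third its \emph{layer}. For nonempty $S\subseteq I$, let $S',S''$ be the corresponding projections, and put
\[
\Pi_S=\begin{cases}\Pi_k(W_{S'},W_{S''})&\text{if $S$ lies in layer $k$,}\\
\Pi_1(W_{S'},0)=\Pi_2(W_{S'},0)&\text{if $S$ meets both layers.}\end{cases}
\]
The arrows of $\GG_S$ from $x$ to $y$ are the triples $(x,g,y)$ such that $g\in\Pi_S$ and $\eps(g)$ is the image of $(\omega_{x'y'},\omega_{x''y''})$. They are composed by multiplying in $\Pi_S$. The quotient maps give functors, which are surjective on each set of arrows because they are surjective on the kernels of $\eps$.

If $x\in S$ is in layer $k$, then $G_x=\Gamma_k$ and
\[
H_{x,S}=(Z_S'\otimes U_0)\times(Z_S''\otimes U_k)\times\bigl((Z_S'\otimes F^2+F^2\otimes Z_S'')\otimes V_k\bigr),
\]
where $Z_S'$ and $Z_S''$ are the kernels of the maps from $F^2$ onto the two spaces used in $\Pi_S$. Each of these kernels is the sum of the corresponding kernels for the sets $\{x,y\}$, $y\in S$. So \eqref{E:kernel} holds. Lemma~\ref{L:constr} yields a finite measurable relation algebra with groups $\Gamma_1$ and $\Gamma_2$. Enlarging the groups yields one with all groups $\Gamma_1\times\Gamma_2$.

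Suppose one of these algebras is representable. Being finite, it is completely representable and has a scaffold. This gives arrows $g_{xy}\in\Pi_{\{x,y\}}$ with
\begin{equation}\label{E:scaf}
g_{xy}g_{yz}=g_{xz}\qquad\text{in }\Pi_{\{x,y,z\}}.
\end{equation}
These equations are preserved when $g_{xy}$ is replaced by $h_xg_{xy}h_y^{-1}$ with $h_x\in\Pi_{\{x\}}$. We make several such replacements. First, fix $o\in I$ and take for $h_x$ the $\Sigma$-component of $g_{ox}$. This makes all $\Sigma$-components trivial without changing $\eps(g_{xy})$. Write $g_{xy}=(a_{xy},b_{xy},c_{xy})$.

Next, for each $i\in\Lambda$ choose $x_i\in I$ with first coordinate $i$, and write $\bar x$ for $x_{x'}$. Then $a_{\bar xx}\in F^2\otimes E_0$, and by \eqref{E:scaf},
\[
a_{\bar xx}+a_{xy}-a_{\bar yy}=a_{\bar x\bar y}\qquad\text{in }W_{x'y'}\otimes E_0.
\]
Taking $h_x=(a_{\bar xx},0,0)$, we may thus assume that $a_{xy}=\alpha_{x'y'}$, where $\alpha=\langle a_{x_ix_j}\rangle$ is an element of $Y\otimes E_0$ that $\eps_0$ maps to $\omega$. Write $\alpha=\alpha_0+\omega\otimes e_0$ with $\alpha_0\in Y_0\otimes E_0$. Then $\eps_0(e_0)=1$, and a further replacement of the same kind removes $\alpha_0$. None of this changes the $b_{xy}$. Treat the $b_{xy}$ likewise, within each layer, using elements of the form $(0,h,0)$. We arrive at
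\[
a_{xy}=\omega_{x'y'}\otimes e_0,\qquad b_{xy}=\omega_{x''y''}\otimes e_k\qquad(x,y\text{ in layer }k),
\]
where $\eps_0(e_0)=\eps_1(e_1)=\eps_2(e_2)=1$. The element $e_0$ is the same for both layers.

Fix a layer $k$ and omit it from the notation. Let $i<j$ and $l<m$. Compute $c_{(i,l)(j,m)}$ from \eqref{E:scaf} in two ways, through $(j,l)$ and through $(i,m)$. The result is the equation
\[
\omega_{ij}\otimes\omega_{lm}\otimes\beta_k(e_0,e_k)
=\bigl(c_{(i,l)(i,m)}-c_{(j,l)(j,m)}\bigr)+\bigl(c_{(i,m)(j,m)}-c_{(i,l)(j,l)}\bigr)
\]
in $W_{ij}\otimes W_{lm}\otimes V_k$. Here $c_{(i,l)(i,m)}$ is an element of $F^2\otimes W_{lm}\otimes V_k$ that does not depend on $j$, and similarly for the other three terms. Taken together, these equations therefore say that
\[
\omega\otimes\omega\otimes\beta_k(e_0,e_k)\in(Y_0\otimes Y+Y\otimes Y_0)\otimes V_k.
\]
Since $\omega\notin Y_0$, it follows that $\beta_k(e_0,e_k)=0$. This holds for $k=1$ and for $k=2$, contradicting Lemma~\ref{L:nosol}. So (iii) holds.
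\end{proof}

Thus solvability cannot be dropped from Theorem~\ref{T:char}, even for a class consisting of one finite group. Moreover, there is no property of groups such that a class of finite groups is good exactly when all its members have that property. Both $\Gamma_1$ and $\Gamma_2$ would have it, and then $\{\Gamma_1,\Gamma_2\}$ would be good.

\begin{thebibliography}{99}

\bibitem{ag18} H. Andr\'eka and S. Givant, \emph{Coset relation algebras}, Algebra Universalis \textbf{79} (2018), Paper No.~28.

\bibitem{ag19} H. Andr\'eka and S. Givant, \emph{A representation theorem for measurable relation algebras with cyclic groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7175--7198.

\bibitem{agn} H. Andr\'eka, I. N\'emeti, and S. Givant, \emph{Nonrepresentable relation algebras from groups}, Rev. Symb. Log. \textbf{13} (2020); arXiv:1809.05473.

\bibitem{giv} S. Givant, \emph{Relation algebras and groups}, Algebra Universalis \textbf{79} (2018), Paper No.~16.

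\bibitem{ga02} S. Givant and H. Andr\'eka, \emph{Groups and algebras of binary relations}, Bull. Symbolic Logic \textbf{8} (2002), 38--64.

\bibitem{ga18} S. Givant and H. Andr\'eka, \emph{A representation theorem for measurable relation algebras}, Ann. Pure Appl. Logic \textbf{169} (2018), 1117--1189.

\bibitem{hall} P. Hall, \emph{On the system normalizers of a soluble group}, Proc. London Math. Soc. (2) \textbf{43} (1937), 507--528.

\bibitem{hkp} M. Hirasaka, K. Kim, and I. Ponomarenko, \emph{Schurity and separability of quasiregular coherent configurations}, arXiv:1801.01328.

\bibitem{huhn} A. Huhn, \emph{Two notes on $n$-distributive lattices}, Lattice Theory, Colloq. Math. Soc. J\'anos Bolyai \textbf{14}, 137--147.

\bibitem{james} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics \textbf{682}, Springer, 1978.

\bibitem{jt} B. J\'onsson and A. Tarski, \emph{Boolean algebras with operators. Part II}, Amer. J. Math. \textbf{74} (1952), 127--162.

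\bibitem{ma} R. D. Maddux, \emph{Pair-dense relation algebras}, Trans. Amer. Math. Soc. \textbf{328} (1991), 83--131.

\bibitem{ta} A. Tarski, \emph{Contributions to the theory of models. III}, Indag. Math. \textbf{17} (1955), 56--64.

\end{thebibliography}

\end{document}
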